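\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{HF}}

\begin{document}

\title{Contact (+1)-surgeries that Destroy Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Legendrian surgery can lower the support genus of a contact 3-manifold, so the support genus is not monotone under Stein cobordisms. First, we construct infinitely many Legendrian knots in the standard contact 3-sphere along which contact $(+1)$-surgery is not supported by any planar open book. The proof uses a new obstruction to planarity that does not require a symplectic filling. Second, for every $r\geq 1$, we construct a Stein fillable contact 3-manifold that can be made planar by $r$ Legendrian surgeries, but not by fewer.
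\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

All contact 3-manifolds in this paper are closed and connected, with positive cooriented contact structures. By the work of Giroux \cite{gi}, every contact 3-manifold $(Y,\xi)$ is supported by an open book. The least genus of a page of such an open book is the \emph{support genus} $sg(Y,\xi)$ of Etnyre and Ozbagci \cite{eo}, and $(Y,\xi)$ is \emph{planar} if $sg(Y,\xi)=0$. The standard sphere $(S^3,\xi_{std})$ is planar, as is every overtwisted contact 3-manifold \cite{et}.

\emph{Legendrian surgery}, or contact $(-1)$-surgery, is the effect of attaching a Stein 2-handle. Its inverse is contact $(+1)$-surgery \cite{dg1}. Legendrian surgery can raise the support genus. The opposite direction is the subject of a question which, to our knowledge, goes back to Baldwin \cite{ba}: if $(Y',\xi')$ is obtained from $(Y,\xi)$ by Legendrian surgery, must
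$$sg(Y,\xi)\leq sg(Y',\xi')\,?$$
In particular, does contact $(+1)$-surgery preserve planarity?

The known obstructions to planarity point towards a positive answer. Etnyre \cite{et} proved that symplectic fillings of planar contact 3-manifolds are negative definite. Wendl \cite{we} proved that their Stein fillings carry planar Lefschetz fibrations, from which Wand \cite{wa} and Ghiggini, Golla and Plamenevskaya \cite{ggp} derived further restrictions. Ozsv\'ath, Stipsicz and Szab\'o \cite{oss} showed that the contact invariant $c^+$ of a planar contact structure lies in the image of every power of $U$. This last property passes from a contact 3-manifold to its contact $(+1)$-surgeries, and so does the absence of a given configuration of homology classes from all Stein fillings. More recently, Beke and Plamenevskaya \cite{bp} studied planar multilink open books by means of Stein cobordisms, and Orbegozo Rodriguez and Stenhede \cite{ors} proved that the support genus of a connected sum is at most the maximum of those of the summands.

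We answer the question in the negative. In fact, planarity can be lost in a single contact $(+1)$-surgery on the standard sphere.

\begin{theorem}\label{thm: main}
For every integer $k\geq 5$, there is a Legendrian knot $L$ in $(S^3,\xi_{std})$ with $tb(L)=2k-1$ such that contact $(+1)$-surgery along $L$ yields a non-planar contact 3-manifold.
\end{theorem}

These manifolds have first homology $\Z/2k\Z$. Undoing the surgery gives the following.

\begin{corollary}\label{cor}
Infinitely many non-planar contact 3-manifolds contain a Legendrian knot along which Legendrian surgery yields $(S^3,\xi_{std})$. In particular, the support genus is not monotone under Stein cobordisms.
\end{corollary}

The obstructions listed above do not detect these examples. They are not fillable, since $L$ bounds no Lagrangian disk \cite{cet}, and their invariant $c^+$ is an image of that of $\xi_{std}$. We use the following obstruction instead. Here $d_3$ is normalized by $d_3(\xi_{std})=-\frac12$, and we regard $H_2(Z)$ as a subgroup of $H^2(Z)$ by means of the intersection form.

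\begin{theorem}\label{thm: obstruction}
Suppose $(Y,\xi)$ is a planar contact rational homology sphere with $c^+(Y,\xi)\neq 0$. Then $Y$ bounds a smooth, simply connected, positive definite 4-manifold $Z$ with a characteristic class $K\in H^2(Z)$ and a basis $\sigma_1,\dots,\sigma_n$ of $H_2(Z)$ such that
\begin{equation}\label{sphere}
K^2=(K-2\sigma_1)^2=\cdots=(K-2\sigma_n)^2=n+4d_3(\xi)+2 .
\end{equation}
\end{theorem}

\begin{example}\label{Example1}
The open book whose page is an annulus and whose monodromy is the $N$th power of the right handed Dehn twist, $N\geq 2$, supports the unique tight contact structure on the lens space $L(N,N-1)$. This contact manifold is Legendrian surgery along a chain of $N-1$ unknots with $tb=-1$, so $d_3=\frac{N-3}{4}$. In Theorem~\ref{thm: obstruction}, one can take $Z$ to be the disk bundle over $S^2$ with Euler number $N$, and $K=\sigma_1$.
\end{example}

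Our construction resembles one in the work of Ding, Li and Wu \cite{dlw} on contact $(+1)$-surgeries along two-component links $L_1\cup L_2$. They construct a Legendrian knot $L'$ that cobounds a thrice-punctured sphere with $L_1$ and $L_2$, and the two surgeries cap off this sphere to an overtwisted disk. A thrice-punctured sphere of the same kind, with a smaller contact framing on $L'$ and only one boundary component capped off, appears when we exchange $L_1$ for $L'$, a move due to Ding and Geiges \cite{dg2}. Our examples arise by repeating the move and then discarding components of the link. The shape of (\ref{sphere}) also has an analogue in \cite[Section 4]{dlw}, where an unknotted surgery component relates two Spin$^c$ structures that differ by the class of its sphere.

The same construction gives fillable examples, which can be arbitrarily far from planar.

\begin{theorem}\label{thm: fillable}
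For every integer $r\geq 1$, there is a Stein fillable contact 3-manifold $(Y_r,\xi_r)$ with the following properties.
\begin{enumerate}
\item Legendrian surgery along some $r$-component link in $(Y_r,\xi_r)$ yields the tight lens space $L(2r+4,2r+3)$, which is planar.
\item Neither $(Y_r,\xi_r)$ nor any Legendrian surgery on it along a link with fewer than $r$ components is planar.
\end{enumerate}
\end{theorem}

In particular, the tight $L(6,5)$ has a contact $(+1)$-surgery that is Stein fillable and non-planar.

Section~\ref{sec: prelim} collects the results that we quote. Section~\ref{sec: slide} describes the move on Legendrian links. In Section~\ref{sec: planar}, we study the 4-manifolds associated with a planar open book and prove Theorem~\ref{thm: obstruction}. Theorems~\ref{thm: main} and \ref{thm: fillable} are proved in Sections~\ref{sec: main} and \ref{sec: fillable}, respectively.

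\section{Preliminaries on contact invariants and definite 4-manifolds}\label{sec: prelim}

Singular homology has integer coefficients unless stated otherwise, and Heegaard Floer homology has coefficients in $\Z/2\Z$. Let $c(Y,\xi)\in\HF(-Y)$ be the contact invariant of \cite{OSzContact}, and let $c^+(Y,\xi)$ be its image in $HF^+(-Y)$. We use four facts about these classes.

(C1) If $(Y',\xi')$ is obtained from $(Y,\xi)$ by contact $(+1)$-surgery, then the associated cobordism maps send $c(Y,\xi)$ to $c(Y',\xi')$ and $c^+(Y,\xi)$ to $c^+(Y',\xi')$ \cite{OSzContact, ls}.

(C2) Suppose an open book for $(Y',\xi')$ is obtained from an open book for $(Y,\xi)$ by capping off one boundary component of the page with a disk. Let $W$ be the cobordism from $Y$ to $Y'$ given by a page-framed 2-handle along that binding component, viewed as a cobordism from $-Y'$ to $-Y$. Then $F^+_{W,\mathfrak s}(c^+(Y',\xi'))=c^+(Y,\xi)$ for some Spin$^c$ structure $\mathfrak s$ \cite{ba}.

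(C3) Let $T$ be the Legendrian right handed trefoil with $tb(T)=1$. Contact $(+1)$-surgery along $N\geq1$ Legendrian push-offs of $T$ has $c\neq0$ \cite{ls}; see also \cite[Theorem 1.2]{mt}. The underlying manifold is $S^3_{1+1/N}(T)$. This is an L-space, so its map $\HF\to HF^+$ is injective, and $c^+\neq 0$ as well.

(C4) If contact $(+1)$-surgery along a Legendrian knot $L$ in $(S^3,\xi_{std})$ has $c\neq 0$, then $rot(L)=0$ \cite[Theorem 1.1]{go}; see also \cite[Section 2]{dlw}.

Next, suppose a contact rational homology sphere $(Y,\xi)$ is given by a contact $(\pm1)$-surgery diagram with $q$ coefficients equal to $+1$. Let $X$ be the corresponding 4-dimensional handlebody. Let $c_X\in H^2(X)$ be the class of the cocycle whose value on each 2-handle is the rotation number of its attaching circle. By \cite{dgs},
\begin{equation}\label{d3}
4d_3(\xi)=c_X^2-3\,\mathrm{sign}(X)-2\chi(X)+4q .
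\end{equation}
The same formula holds for an open book whose monodromy is a product of Dehn twists along homologically nontrivial curves, $q$ of the twists being left handed \cite[Section 3]{eo}. In that case $X$ is the associated achiral Lefschetz fibration over the disk, and the rotation numbers are the winding numbers of the curves in a trivialization of the tangent bundle of the page.

Finally, we need two results on 4-manifolds with a given boundary. We write $\Z^m$ for the standard positive definite lattice, and we take the root lattices $A_m$, $D_m$ and $E_8$ to be positive definite.

\begin{theorem}[Fr\o yshov \cite{fr}; see Scaduto \cite{sc}]\label{froyshov}
If a smooth, compact, simply connected, positive definite 4-manifold has boundary $S^3_{+1}(T)$, then its intersection lattice is $\Z^m$ or $E_8\oplus\Z^m$ for some $m$.
\end{theorem}

\begin{theorem}[Wendl \cite{we}]\label{wendl}
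Every Stein filling of a planar contact 3-manifold is diffeomorphic to a positive Lefschetz fibration over the disk with planar fiber and homologically nontrivial vanishing cycles.
\end{theorem}

\section{Thrice-punctured spheres and Legendrian links}\label{sec: slide}

Let $\mathbb L=L_1\cup\dots\cup L_N$ be an oriented Legendrian link in $(S^3,\xi_{std})$ and let $\epsilon=\pm1$. Denote by $X_\epsilon(\mathbb L)$ the 4-ball with a 2-handle attached along each $L_i$ with framing $tb(L_i)+\epsilon$. The handles determine a basis $[L_1],\dots,[L_N]$ of $H_2(X_\epsilon(\mathbb L))$.

The following move is the contact handle slide of \cite{dg2}; see also \cite{av}. We include a proof because we need all four choices of signs.

\begin{lemma}\label{slide}
Let $N\geq 2$ and $\epsilon,\eta\in\{\pm1\}$. There is an oriented Legendrian link $\mathbb L'=L'\cup L_2\cup\dots\cup L_N$ such that:
\begin{enumerate}
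\item contact $\epsilon$-surgeries along $\mathbb L$ and $\mathbb L'$ are contactomorphic;
\item some orientation preserving diffeomorphism $X_\epsilon(\mathbb L')\to X_\epsilon(\mathbb L)$ sends $[L']$ to $[L_1]+\eta[L_2]$, and $[L_i]$ to $[L_i]$ for $i\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the result of contact $\epsilon$-surgery along $L_2$ alone. The reglued solid torus $V$ is a standard neighborhood of a Legendrian knot $L^*$, the belt circle of the 2-handle. All isotopies below take place in the complement of $L_3\cup\dots\cup L_N$ in $M$.

Contact isotopies act transitively on this complement, so some Legendrian isotopy of $L_1$ runs into $L^*$. Take a generic one and stop it just before the first intersection. In a suitable Darboux chart, the two knots now appear as two arcs whose fronts are disjoint graphs close to a tangency. Pushing a small finger of the front of $L_1$ through the front of $L^*$ is a Legendrian isotopy of $L_1$ that crosses $L^*$ exactly once. It creates two crossings of the fronts, both positive if the arcs point in the same direction and both negative otherwise. A preliminary Legendrian Reidemeister I move reverses the direction of the part of $L_1$ that faces $L^*$. Hence we can cross $L^*$ once with either sign.

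A standard neighborhood can be shrunk towards its core by a contact isotopy. Using the inverse of such an isotopy, we move the new knot out of $V$ without meeting $L^*$ again. The result $L'$ lies in $M-V$, and so is a Legendrian knot in $S^3-L_2$. Since $L_1$ and $L'$ are Legendrian isotopic in $M$ away from the other components, (1) holds.

The isotopy preserves the contact framing and crosses the belt circle of the second handle once. It is therefore a handle slide of the first handle over the second. Choosing the sign of the crossing according to $\eta$ gives (2).
\end{proof}

\begin{remark}
Topologically, $L'$ is a band sum of $L_1$ and the surgery curve of $L_2$. Thus $L_1$, $L_2$ and $L'$ cobound a thrice-punctured sphere, which a meridian disk of $V$ caps off to an annulus. Squaring the class in (2) gives
$$tb(L')=tb(L_1)+tb(L_2)+2\eta\, lk(L_1,L_2)+\epsilon .$$
For $\epsilon=\eta=1$, this is one less than the value for the boundary of the overtwisted disk in \cite[Lemma 6.1]{dlw}.
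\end{remark}

\section{An obstruction to planarity}\label{sec: planar}

Let $F$ be a disk $D$ with $n$ holes, and suppose an open book with page $F$ supports $(Y,\xi)$. Write its monodromy as a product of $p$ right handed and $q$ left handed Dehn twists along curves $\gamma_1,\dots,\gamma_m$, where $m=p+q$ and each $\gamma_i$ encloses at least one hole. Orient the curves counterclockwise and set
$$S_j=\{\,i \mid \gamma_i \text{ encloses the $j$th hole}\,\},\qquad j=1,\dots,n .$$
The sets $S_j$ cover $\{1,\dots,m\}$.

Let $X$ be the achiral Lefschetz fibration with fiber $F$ given by this factorization, so that $\partial X=Y$. Filling in the holes embeds $X$ in an achiral Lefschetz fibration with fiber $D$. The latter is a 4-ball with 2-handles attached along an unlink, with framing $-1$ for a right handed twist and $+1$ for a left handed twist. Close it up with a second 4-ball $B$ to get
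$$\overline X=\sharp^p\,\overline{\mathbb{CP}}{}^2\;\sharp^q\,\mathbb{CP}^2 .$$
Let $E_i\in H_2(\overline X)$ be the class of the disk in $D$ bounded by $\gamma_i$, capped off by the core of the $i$th handle. The $E_i$ form an orthogonal basis with $E_i^2=\pm1$.

The manifold $C=\overline X-\mathrm{int}\,X$ has boundary $-Y$. It consists of $B$ and $n$ 2-handles, whose cores are the sections through the holes. Hence $C$ is simply connected, and the sections give a basis $\sigma_1,\dots,\sigma_n$ of $H_2(C)$. We have $\sigma_j\cdot E_i=1$ if $i\in S_j$, and $\sigma_j\cdot E_i=0$ otherwise. So in $H_2(\overline X)$,
\begin{equation}\label{sections}
\sigma_j=\sum_{i\in S_j}(E_i^2)\,E_i .
\end{equation}
Also, $H_2(X)$ is the kernel of the map $\Z^m\to H_1(F)$ given by the curves $\gamma_i$. Thus, as in \cite[Section 2]{ggp}, the inclusion $X\subset\overline X$ identifies
\begin{equation}\label{kernel}
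H_2(X)=\Big\{\sum_i x_iE_i \;\Big|\; \sum_{i\in S_j}x_i=0 \text{ for all } j\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: obstruction}]
We keep the notation above and take $Z=-C$. The contact invariant is needed only for the following lemma.

\begin{lemma}\label{definite}
The manifold $C$ is negative definite.
\end{lemma}

\begin{proof}
Removing a ball from $C$ gives the cobordism $W$ from $Y$ to $S^3$ that consists of page-framed 2-handles along the $n$ inner binding components. Stabilize the open book positively along a trivial arc at the outer boundary, which does not affect $W$. Then cap off the $n$ original holes one at a time. What remains is an annulus with one right handed twist, which supports $\xi_{std}$. By (C2) and the composition law \cite[Theorem 3.4]{OSzFour}, the nonzero class $c^+(Y,\xi)$ is a sum of classes $F^+_{W,\mathfrak s}(c^+(S^3,\xi_{std}))$.

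If $b_2^+(W)>0$, then every $F^\infty_{W,\mathfrak s}$ vanishes \cite[Lemma 8.2]{OSzFour}. Since $HF^\infty(S^3)\to HF^+(S^3)$ is onto, every $F^+_{W,\mathfrak s}$ vanishes too, a contradiction. So $b_2^+(C)=0$. The form of $C$ is nondegenerate because $Y$ is a rational homology sphere.
\end{proof}

Define $\bar c\in H^2(\overline X)$ by $\bar c(E_i)=1$ for all $i$. This class is characteristic, and $\bar c^{\,2}=\mathrm{sign}(\overline X)=q-p$. Every $\gamma_i$ has winding number $1$ in the plane, so $\bar c$ restricts on $X$ to $\pm c_X$. Let $c_C$ be its restriction to $C$. Since $Y$ is a rational homology sphere, squares and signatures add along $Y$. By Lemma~\ref{definite}, $\mathrm{sign}(C)=-n$, and hence
$$c_X^2-\mathrm{sign}(X)=-c_C^2-n,\qquad \mathrm{sign}(X)=q-p+n .$$
As $\chi(X)=1-n+p+q$, we get $\mathrm{sign}(X)+\chi(X)=2q+1$. Now (\ref{d3}) reads
$$4d_3(\xi)=(-c_C^2-n)-2(2q+1)+4q=-c_C^2-n-2 .$$
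Moreover, (\ref{sections}) shows that
$$c_C(\sigma_j)=\sum_{i\in S_j}E_i^2=\sigma_j\cdot\sigma_j \quad\text{in } C .$$

Reverse the orientation and put $K=-c_C\in H^2(Z)$. Then $Z$ is positive definite, $\partial Z=Y$, and $K$ is characteristic. In $Z$, the last two equations become $K^2=n+4d_3(\xi)+2$ and $K(\sigma_j)=\sigma_j^2$. The second of these says that $(K-2\sigma_j)^2=K^2$.
\end{proof}

\section{Non-planar contact $(+1)$-surgeries on the standard sphere}\label{sec: main}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $T_0,T_1,\dots,T_{2k-1}$ be coherently oriented Legendrian push-offs of the trefoil $T$. Each has $tb=1$, and any two have linking number $1$. Put $\mathbb T=T_1\cup\dots\cup T_{2k-1}$. Apply Lemma~\ref{slide} with $\epsilon=+1$ to slide the first component over $T_2,\dots,T_{2k-1}$ in turn, with alternating signs. We obtain a Legendrian link $\mathbb T'=L\cup T_2\cup\dots\cup T_{2k-1}$ with the same contact $(+1)$-surgery as $\mathbb T$, and an identification $X_{+1}(\mathbb T')=X_{+1}(\mathbb T)$ under which
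$$[L]=[T_1]-[T_2]+[T_3]-\cdots+[T_{2k-1}].$$
Let $(Y,\xi)$ be the result of contact $(+1)$-surgery along $L$ alone. We will show that it is not planar.

Let $P$ be obtained from $X_{+1}(\mathbb T)$ by attaching a 2-handle along $T_0$ with smooth framing $1$. Then $X_{+1}(L)\subset P$. The classes
$$e_0=[T_0],\qquad e_i=[T_i]-[T_0]\quad(1\leq i\leq 2k-1)$$
form an orthonormal basis of $H_2(P)$, and
\begin{equation}\label{class}
[L]=e_0+e_1-e_2+e_3-\cdots+e_{2k-1}.
\end{equation}
In $S^3_{+1}(T_0)$, the knots $T_1,\dots,T_{2k-1}$ are parallel copies of the surgery curve, so they bound disjoint disks. Their framings are $+1$ relative to these disks. Blowing them down shows that $\partial P=S^3_{+1}(T)$.

We first compute the invariants of $(Y,\xi)$.

\begin{lemma}\label{invariants}
We have $tb(L)=2k-1$, $H_1(Y)=\Z/2k\Z$, $c^+(Y,\xi)\neq0$ and $d_3(\xi)=-\frac34$.
\end{lemma}

\begin{proof}
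By (\ref{class}), the smooth framing of $L$ is $tb(L)+1=[L]^2=2k$. This gives the first two claims. Contact $(+1)$-surgery on $(Y,\xi)$ along $T_2\cup\dots\cup T_{2k-1}$ yields the contact manifold of (C3). By (C1), both $c(Y,\xi)$ and $c^+(Y,\xi)$ are nonzero. Then $rot(L)=0$ by (C4), and (\ref{d3}) gives $4d_3(\xi)=0-3-4+4=-3$.
\end{proof}

Next we restrict the definite 4-manifolds bounded by $Y$. Gluing arguments of this kind appear in the work of Golla and Scaduto \cite{gs}.

\begin{lemma}\label{splitting}
Let $Z$ be a smooth, simply connected, positive definite 4-manifold bounded by $Y$. Then there is an orthogonal decomposition
$$H_2(Z)=\langle z\rangle\oplus\Gamma_0\oplus\Z^l,$$
where $z^2=2k$ and $\Gamma_0$ is $0$ or $E_8$.
\end{lemma}

\begin{proof}
The manifold $W=P-\mathrm{int}\,X_{+1}(L)$ is a positive definite cobordism from $Y$ to $S^3_{+1}(T)$, built from $2k-1$ 2-handles. By excision, $H_2(P,W)\cong\Z$, and the map $H_2(P)\to H_2(P,W)$ is intersection with $[L]$. So the image of $H_2(W)$ in $H_2(P)$ is $[L]^\perp$. All $2k$ coefficients in (\ref{class}) are $\pm1$, so $[L]^\perp\cong A_{2k-1}$.

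The union $Z\cup_Y W$ is simply connected. It is positive definite, because its rational second homology is the orthogonal sum of those of $Z$ and $W$. By Theorem~\ref{froyshov}, its lattice is $\Gamma=\Gamma_0\oplus\Z^m$ with $\Gamma_0=0$ or $E_8$. This lattice contains a copy of $A_{2k-1}$ coming from $W$. The sublattice $H_2(Z)$ is orthogonal to this copy, and $\Gamma/H_2(Z)\cong H_2(W,Y)$ is free of rank $2k-1$. Therefore $H_2(Z)$ is the full orthogonal complement of $A_{2k-1}$ in $\Gamma$.

A vector of square $2$ in $\Gamma$ lies either in $\Gamma_0$ or in $\Z^m$. Since the Dynkin diagram of $A_{2k-1}$ is connected, its simple roots all lie in the same summand. Since $2k-1>8$, this summand is $\Z^m$. A chain of at least four simple roots in $\Z^m$ has the form
$$f_1-f_2,\ f_2-f_3,\ \dots,\ f_{2k-1}-f_{2k}$$
in a suitable orthonormal basis $f_1,\dots,f_m$. The orthogonal complement of this chain is spanned by $z=f_1+\dots+f_{2k}$, by $\Gamma_0$, and by the $f_i$ with $i>2k$.
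\end{proof}

Suppose that $(Y,\xi)$ is planar. By Lemma~\ref{invariants}, Theorem~\ref{thm: obstruction} applies. It provides $Z$, $K$ and a basis $\sigma_1,\dots,\sigma_n$ such that the characteristic classes $K$ and $K-2\sigma_j$ all have square $n-1$. Decompose $H_2(Z)$ as in Lemma~\ref{splitting}, and note that $n-1\leq l+8$.

Let $K'$ be any characteristic class of square $n-1$. It takes odd values on the standard basis of $\Z^l$, so
$$\frac{K'(z)^2}{2k}+l\;\leq\; (K')^2\;\leq\; l+8 .$$
Thus $|K'(z)|\leq4\sqrt k$. Applying this to $K$ and to $K-2\sigma_j$, and subtracting, we find
$$|\sigma_j\cdot z|\leq 4\sqrt k<2k ,$$
where the last inequality uses $k\geq5$. But $\langle z\rangle$ is an orthogonal summand, so $\sigma_j\cdot z$ is a multiple of $2k$. Hence $\sigma_j\cdot z=0$ for every $j$. The $\sigma_j$ form a basis, so $z^2=0$. This contradiction shows that $(Y,\xi)$ is not planar.
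\end{proof}

\begin{remark}
The argument needs some lower bound on $k$. For $k=2$, the lattice $A_3$ embeds in $E_8$ with orthogonal complement $D_5$. Write $D_5$ as the even sublattice of $\Z^5$. Then $K=2f_1$ and the basis $f_1+f_2$, $f_1-f_2,\dots,f_1-f_5$ satisfy (\ref{sphere}) with $d_3=-\frac34$.
\end{remark}

\section{Non-planar contact $(+1)$-surgeries that are Stein fillable}\label{sec: fillable}

\begin{proof}[Proof of Theorem \ref{thm: fillable}]
Let $\mathbb L$ be a chain of $2r+3$ Legendrian unknots with $tb=-1$. By Example~\ref{Example1}, Legendrian surgery along $\mathbb L$ yields the planar tight lens space $L(2r+4,2r+3)$. In this proof we change the sign of all intersection forms. The lattice of $X_{-1}(\mathbb L)$ is then $A_{2r+3}$, the set of vectors with coordinate sum zero in $\Z^{2r+4}$. Denote the standard basis of $\Z^{2r+4}$ by $e_1,\dots,e_4,a_1,b_1,\dots,a_r,b_r$, and put
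$$\rho_i=e_i-e_{i+1}\quad(1\leq i\leq3),\qquad w_i=e_1+e_2-a_i-b_i\quad(1\leq i\leq r).$$
These $r+3$ vectors are a basis of the sublattice $\Lambda_r\subset A_{2r+3}$ on which the $a_i$- and $b_i$-coordinates agree for every $i$. This sublattice is primitive, so they extend to a basis of $A_{2r+3}$.

Any two bases are related by permutations, sign changes, and additions or subtractions of one element to another. We realize the first two operations by reordering and reorienting the link, and the third by Lemma~\ref{slide} with $\epsilon=-1$. We obtain a Legendrian link $\mathbb L'$ with the same Legendrian surgery as $\mathbb L$, whose first $r+3$ components represent the $\rho_i$ and the $w_i$. Let $(Y_r,\xi_r)$ be the result of Legendrian surgery along these components. It has a Stein filling $X_r$ without 1-handles and with lattice $\Lambda_r$. The remaining $r$ components of $\mathbb L'$ give the link required in (1).

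For (2), we show that a filling of a planar contact manifold that contains $\Lambda_r$ must contain further classes.

\begin{lemma}\label{closure}
Let $X$ be a Stein filling of a planar contact 3-manifold. If $\Lambda_r$ embeds in the lattice $H_2(X)$, then $b_2(X)\geq 2r+3$.
\end{lemma}

\begin{proof}
By Theorem~\ref{wendl} and (\ref{kernel}), $H_2(X)$ consists of the vectors in some $\Z^m$ whose coordinates sum to zero over each of the sets $S_j$. These sets cover $\{1,\dots,m\}$. Denote the coordinate vectors by $f_1,\dots,f_m$.

Because the $S_j$ cover, every vector of square $2$ in $H_2(X)$ is a difference of two coordinate vectors. After permuting the coordinates, and composing the embedding with $-1$ if necessary, we therefore have $\rho_i=f_i-f_{i+1}$ for $i=1,2,3$. It follows that each $S_j$ contains all or none of $1,2,3,4$.

The products of $w_i$ with $\rho_1,\rho_2,\rho_3$ are $0,1,0$. So the first four coordinates of $w_i$ are $(t+1,t+1,t,t)$ for some integer $t$. Since $w_i^2=4$, we have $t=0$ or $t=-1$, and $w_i$ has exactly two further nonzero coordinates, each equal to $\pm1$. Summing over a set $S_j$ that contains $1$ determines their signs. Thus
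$$w_i=f_1+f_2-f_{\alpha_i}-f_{\beta_i}\qquad\text{or}\qquad w_i=-f_3-f_4+f_{\alpha_i}+f_{\beta_i}$$
for distinct indices $\alpha_i,\beta_i>4$. For $i\neq i'$ we have $w_i\cdot w_{i'}=2$. Two vectors of different forms have nonpositive product, so all the $w_i$ have the same form. The same equation then shows that the pairs $\{\alpha_i,\beta_i\}$ are disjoint.

Now sum the coordinates of $w_i$ over an arbitrary $S_j$. If $1\in S_j$, then $S_j$ contains both $\alpha_i$ and $\beta_i$. If $1\notin S_j$, it contains neither. So each $S_j$ contains all or none of the $2r+4$ indices $1,2,3,4,\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$. Every vector that is supported on these indices and has coordinate sum zero therefore belongs to $H_2(X)$. Such vectors form a lattice of rank $2r+3$.
\end{proof}

Legendrian surgery on $(Y_r,\xi_r)$ along a link with $s\geq0$ components has a Stein filling obtained by attaching $s$ 2-handles to $X_r$. This filling contains $\Lambda_r$ in its lattice and has $b_2=r+3+s$. If its boundary is planar, then $s\geq r$ by Lemma~\ref{closure}. This proves (2).
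\end{proof}

We end with a family that our methods do not decide.

\begin{example}
If a Legendrian knot in $(S^3,\xi_{std})$ bounds a Lagrangian disk in the 4-ball, then contact $(+1)$-surgery along it is filled by the complement of the disk \cite{cet}. The surgered manifold has $b_1=1$ and this filling has $b_2=0$, so neither Theorem~\ref{thm: obstruction} nor Lemma~\ref{closure} gives any information. We do not know whether all of these contact 3-manifolds are planar.
\end{example}

\end{document}
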